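\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\osc}{\mathrm{osc}}

\title{Is Volatility Rough or Multifractal ?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Estimates of the Hurst parameter $H$ of log-volatility are so small that one has to ask whether it is zero. At $H=0$ the spot volatility no longer exists: the integrated variance is a Gaussian multiplicative chaos and the log-price is a multifractal random walk. The available limit theorems for estimators of $H$ exclude this boundary and are not uniform near it. We construct an estimator from realized variances which is asymptotically normal uniformly down to and including $H=0$. The result holds for every subcritical intermittency and every equidistant sampling scheme, provided an effective sample size diverges. A lower bound shows that the rate is optimal. We obtain a test of $H=0$ with exact asymptotic size, and we find that $n$ prices separate rough from multifractal volatility at the rate $H\asymp n^{-1/2}$ and no faster. The intermittency of the multifractal random walk is estimated at the optimal rate $\sqrt n$. Near the boundary the results also hold with a leverage effect, which we show to be invisible there in total variation.
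\end{abstract}

\section{Introduction}
The volatility of an asset price $S$ is latent. Its dynamics are studied through proxies such as the realized variance
\begin{equation}\label{RV}
\hat\sigma_j^2:=\sum_{i=1}^m\left|\log S_{(j-1+i/m)\delta}-\log S_{(j-1+(i-1)/m)\delta}\right|^2,\qquad j=1,\dots,n,
\end{equation}
where $\delta$ is typically one day. From the scaling of this series, Gatheral et al.~\cite{GJR} were led to the rough volatility model
\begin{equation}\label{rough}
\dd\log\sigma_t^2=\eta\,\dd W_t^H,
\end{equation}
where $W^H$ is a fractional Brownian motion and $H\approx0.1$. Fukasawa, Takabatake and Westphal~\cite{FTW} pointed out that the proxy error alone can produce this scaling. They built a Whittle-type estimator which accounts for the error, proved its consistency when the error is exactly i.i.d.\ Gaussian, and obtained values of $H$ between $0.02$ and $0.06$ for five stock indices. They left two problems open: to construct tests, and to develop a framework which contains $H=0$.

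Their estimates make the second problem pressing. If $H\downarrow0$ while the \emph{intermittency} $\lambda^2:=\eta^2H<2$ stays fixed, the renormalized measure $\sigma_t^2\dd t$ converges to a Gaussian multiplicative chaos~\cite{Kahane}; see \cite{NR,HN,FFGS}. The limiting log-price is the multifractal random walk of Bacry et al.~\cite{BDM,BM}, whose quadratic variation is singular. To ask whether $H>0$ is therefore to ask whether a spot volatility exists. The estimates in \cite{FTW} give $\eta^2H$ between $0.17$ and $0.28$ and, for $\delta=1/250$, values of $\delta^H$ between $0.72$ and $0.89$. The asymptotic theory treats $\delta^H$ as infinitesimal.

Much is now known for a fixed $H>0$. Chong et al.~\cite{CHLRS1} proved that the minimax rate from $n$ prices on a fixed interval is $n^{-1/(4H+2)}$, on compact subsets of $0<H<3/4$. In \cite{CHLRS2} they obtained a semiparametric central limit theorem at this rate. Both estimators need a number of bias corrections of order $1/H$. Bolko et al.~\cite{BCPV} treat stationary models over a long time span, and Chong and Todorov~\cite{CT} test a semimartingale volatility against a rough one. None of these results reaches $H=0$.

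On the multifractal side, estimators based on power variations converge more slowly than $\sqrt n$, at a rate depending on the intermittency~\cite{LS}. Duvernet et al.~\cite{DRR} test an It\^o semimartingale price against a multifractal one. The closest works to ours are Wu et al.~\cite{WMB}, who introduced a family joining the rough and multifractal models, and Zarhali et al.~\cite{ZBM}, who propose a test of $H=0$ in that family. Like Bacry et al.~\cite{BKM}, they rely on a Gaussian approximation of the log integrated variance for small intermittency. To our knowledge, no test of $H=0$ has been proved valid at a fixed intermittency, and the smallest detectable $H$ has been unknown.

We solve both problems of \cite{FTW} for the log-normal model, with no approximation of the law of the data. Our estimator is asymptotically normal at the rate $\sqrt N$, where
\begin{equation}\label{N}
N:=n\min\left\{1,\ (m\lambda^2\delta^{2H})^{1/(1+2H)}\right\},
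\end{equation}
along \emph{any} admissible sequence of parameters and sampling schemes with $N\to\infty$. The sequence may have $H=0$ or $H\to0$ at any speed, and we require neither $\delta\to0$, nor $m\to\infty$, nor a bounded horizon. For fixed $m$ the rate cannot be improved, even by using all $nm$ returns. On a fixed horizon it equals the rate of \cite{CHLRS1} when $H>0$ is fixed, and it equals $\sqrt n$ when $H=0$.

The difficulty is that the log integrated variance stays non-Gaussian at $H=0$, however small $\delta$ is. We therefore make no expansion in $\delta^H$, and combine three ideas. (1)~The realized variance contains an exactly independent chi-square factor. (2)~Kahane's interpolation formula expresses derivatives in $H$ through logarithmic energies of the normalized volatility measure, which stay bounded as $H\downarrow0$. This gives both identifiability and the lower bound. (3)~A decomposition of the log-volatility into scales gives a central limit theorem which is uniform in all parameters.

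Section~\ref{S2} contains the model, the estimator and the main theorems. Section~\ref{S3} derives confidence intervals and tests, and discusses drift and leverage. The longer proofs are in the appendices.

\section{Model, Moment Estimator, and its Optimality}\label{S2}
\subsection{Model}
For $H\in[0,1)$ put $\ell_H(t):=\int_1^{|t|}x^{2H-1}\dd x$. Thus $\ell_H(t)=(|t|^{2H}-1)/(2H)$ for $H>0$, and $\ell_0(t)=\log|t|$. The log-variance is a centered Gaussian generalized process $X$, defined up to an additive constant, with
\begin{equation}\label{cov}
\Var\, X(\phi)=-\lambda^2\iint\phi(s)\phi(t)\ell_H(s-t)\,\dd s\,\dd t
=\lambda^2c_H\int_{\mathbb R}|\widehat\phi(\omega)|^2|\omega|^{-1-2H}\dd\omega
\end{equation}
for bounded compactly supported $\phi$ with $\int\phi=0$. Here $c_H=\Gamma(2H+1)\sin(\pi H)/(2\pi H)$ and $c_0=1/2$.

For a power of two $M$, let $X_M$ be the step function formed by the averages of $X$ over the consecutive intervals of length $\delta/M$. If $H>0$ or $\lambda^2<2$, the measures $e^{X_M(t)}\dd t$, normalized to give mass one to $[0,\delta]$, converge in probability as $M\to\infty$; see Appendix~\ref{A}. The integrated variance $\mu$ is this limit multiplied by an arbitrary positive random variable, which we call the level. The price is
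\begin{equation}\label{price}
\log S_t=\log S_0+B(\mu[0,t]),
\end{equation}
where $B$ is a Brownian motion independent of $(X,\mu)$. We observe $Y_j:=\log\hat\sigma_j^2$ for $j=1,\dots,n$.

By self-similarity, the law of the increments of $Y$ depends on $(\lambda,\delta)$ only through $\nu:=\lambda\delta^H$. We fix $H_+\in(1/2,3/4)$ and $\nu_+\in[1,\sqrt2)$, and set
\[
\vartheta:=(H,\log\nu^2)\in\Theta:=[0,H_+]\times(-\infty,\log\nu_+^2].
\]

\begin{rem}
For $H>0$ we have $\mu(\dd t)=\sigma_0^2\exp(\eta W_t^H)\dd t$ with $\eta^2=\lambda^2/H$, which is (\ref{rough}). The stationary models of \cite{BDM,BM} and \cite{WMB} satisfy (\ref{cov}) on every interval shorter than their integral scale, so they are covered exactly on such intervals. The chaos degenerates at $\lambda^2=2$, and $\nu_+^2$ may be arbitrarily close to this value.
\end{rem}

The following identity takes the place of the assumption of an independent Gaussian proxy error in \cite{FTW}.

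\begin{lem}\label{exact}
We have $Y_j=y_j+\epsilon_j$ with $y_j=\log\int_{(j-1)\delta}^{j\delta}w\,\dd\mu$. Here the $\epsilon_j$ are i.i.d.\ with the law of $\log(\chi_m^2/m)$, and $w$ is a positive step function whose restrictions to the days are i.i.d.\ and have average one. The three objects $\epsilon$, $w$ and $(X,\mu)$ are independent.
\end{lem}
\begin{proof}
The return over the $i$th subinterval $I_{ji}$ of day $j$ is $\mu(I_{ji})^{1/2}\xi_{ji}$, where the $\xi_{ji}$ are i.i.d.\ standard normal and independent of $(X,\mu)$. Put $e^{\epsilon_j}=m^{-1}\sum_i\xi_{ji}^2$, and $w=\xi_{ji}^2e^{-\epsilon_j}$ on $I_{ji}$. The length and the direction of a standard Gaussian vector are independent.
\end{proof}
We write $v:=\Var\,\epsilon_1$. It is the trigamma function at $m/2$, so $v\asymp1/m$.

\subsection{Construction of the Estimator}\label{constr}
For a block length $K$ put
\begin{align*}
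D_K(j)&:=\frac1K\sum_{l=1}^K\left(Y_{j+l}-2Y_{j+K+l}+Y_{j+2K+l}\right),\\
F_i&:=\left(D_K(iK)^2-\frac{6v}K,\ \ D_{2K}(iK)^2-\frac{3v}K\right)^{\mathrm T},\qquad
Q_K:=\frac1{n_K}\sum_{i=0}^{n_K-1}F_i,
\end{align*}
where $n_K:=\lfloor n/K\rfloor-5$. Let $\varphi_K(\vartheta):=E_\vartheta[D_K(0)^2]-6v/K$. The mean of $Q_K$ is then $\Phi_K:=(\varphi_K,\varphi_{2K})^{\mathrm T}$.

To estimate the variance, split the $F_i$ into $J=\lfloor n_K/L\rfloor$ consecutive batches of length $L=\lfloor\sqrt{n_K}\rfloor$. Let $\bar F_1,\dots,\bar F_J$ be the batch means and $\bar F$ their average, and put
\[
\widehat\Sigma_K:=\frac LJ\sum_{l=1}^J(\bar F_l-\bar F)(\bar F_l-\bar F)^{\mathrm T}.
\]

Let $K_0$ be a sufficiently large power of two. It is fixed in Appendices~\ref{C} and~\ref{D} and depends only on $(H_+,\nu_+)$. Let $u$ be uniform on $[1,2]$ and independent of the data. Define $\widehat K$ as the smallest $K\in\{K_0,2K_0,4K_0,\dots\}$ with $K\le n/10$ such that the first coordinate of $Q_K$ is at least $uv/K$.

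With $K=\widehat K$, let $\widetilde\vartheta$ minimize $|\log Q_K-\log\Phi_K(\cdot)|$ over $\Theta$, the logarithm being taken coordinatewise. Let $\widetilde G$ be the Jacobian matrix of $\Phi_K$ at $\widetilde\vartheta$. The estimator and its estimated covariance matrix are
\begin{equation}\label{est}
\widehat\vartheta=(\widehat H,\log\widehat\nu^2):=\widetilde\vartheta+\widetilde G^{-1}\big(Q_K-\Phi_K(\widetilde\vartheta)\big),\qquad
\widehat\Gamma:=n_K^{-1}\widetilde G^{-1}\widehat\Sigma_K(\widetilde G^{-1})^{\mathrm T}.
\end{equation}
On the event that one of these steps is undefined, we assign arbitrary values.

\begin{rem}
Comparing two adjacent scales at the point where the signal overtakes the noise is an idea of Gloter and Hoffmann~\cite{GH}, adapted to rough models in \cite{Sz,CHLRS1}. The random threshold only prevents ties between scales. The Newton step in (\ref{est}) allows $\widehat H$ to be negative, so that the limit is normal also at $H=0$. The function $\Phi_K$ is the exact moment function. It has no closed form, but it is a limit of finite-dimensional Gaussian integrals and can be computed by simulation.
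\end{rem}

\subsection{Main Theorems}
Recall from (\ref{N}) that $N=n\min\{1,(m\nu^2)^{1/(1+2H)}\}$.

\begin{thm}\label{CLT}
Let $m$, $\delta$ and $\vartheta\in\Theta$ depend on $n$ in any way such that $N\to\infty$. Then, for every sequence of nonzero vectors $e_n\in\mathbb R^2$,
\[
\frac{e_n^{\mathrm T}(\widehat\vartheta-\vartheta)}{(e_n^{\mathrm T}\widehat\Gamma e_n)^{1/2}}\to\mathcal N(0,1)\quad\text{in law}.
\]
There are $c,C>0$, depending only on $(H_+,\nu_+)$, such that $P[c\le N\widehat\Gamma_{11}\le C]\to1$. If $n/N$ is bounded, then also $\widehat\Gamma_{22}=O_P(1/n)$.
\end{thm}

Since the sequence is arbitrary, the convergence is uniform. Since $\log\lambda^2=\log\nu^2-2H\log\delta$ is linear in $\vartheta$, the theorem also gives confidence intervals for $\lambda$.

Let $\bar P_\vartheta$ be the law of the vector of all $nm$ returns divided by the absolute value of the first one. This normalization removes the level.

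\begin{thm}\label{LB}
Let $\vartheta\in\Theta$ satisfy $N\ge1$ and $m\nu^2\le C_0$. Put $K=n/N$ and $b(\vartheta'):=\log\nu'^2+2H'\log K$ for $\vartheta'=(H',\log\nu'^2)$. Then, for every $\vartheta'\in\Theta$ with $b(\vartheta')\le b(\vartheta)+1$,
\[
d_{\mathrm{TV}}(\bar P_\vartheta,\bar P_{\vartheta'})\le C\sqrt N\,\big(|H-H'|+|b(\vartheta)-b(\vartheta')|\big),
\]
where $C$ depends only on $(H_+,\nu_+,C_0)$. For a suitable law of the level, the same bound holds for the laws of the returns themselves.
\end{thm}

Theorem~\ref{CLT} is proved in Appendix~\ref{E} and Theorem~\ref{LB} in Appendix~\ref{F}.

\begin{rem}
The condition $m\nu^2\le C_0$ holds automatically when $m$ is bounded. If it fails, the day is longer than the most informative time scale, and one should regroup the returns into shorter days. The choice $m=1$ always gives the optimal rate.
\end{rem}

\section{Application to Confidence Intervals and Tests}\label{S3}
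\subsection{Results}
Let $z_\alpha$ be the upper $\alpha$-quantile of the standard normal law.

\begin{cor}\label{tests}
Along every sequence as in Theorem~\ref{CLT}, the following hold.
\begin{enumerate}
\item The interval $\widehat H\pm z_{\alpha/2}\widehat\Gamma_{11}^{1/2}$ has asymptotic coverage $1-\alpha$ and length of order $N^{-1/2}$.
\item The test which rejects $H=0$ when $\widehat H>z_\alpha\widehat\Gamma_{11}^{1/2}$ has asymptotic size $\alpha$. Its power tends to one if and only if $\sqrt NH\to\infty$.
\end{enumerate}
Suppose in addition that $m\nu^2$ is bounded, and consider arbitrary procedures based on all $nm$ returns, the level being unknown.
\begin{enumerate}\setcounter{enumi}{2}
\item If $\sqrt NH\to0$, no test of $H=0$ with uniform asymptotic level $\alpha$ has asymptotic power above $\alpha$ uniformly in the level.
\item There are $c>0$ and $\vartheta'\in\Theta$ with the same $N$ such that every estimator of $H$ errs by at least $cN^{-1/2}$ with probability at least $1/4$, under $\vartheta$ or $\vartheta'$ and for some law of the level.
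\end{enumerate}
\end{cor}
\begin{proof}
The first two claims follow from Theorem~\ref{CLT}. For $H'\in[0,H_+]$, define $\nu'$ by $b(\vartheta')=b(\vartheta)$. If $K=1$, then $\nu'=\nu$. Otherwise $m\nu'^2K^{1+2H'}=1$. In both cases $\vartheta'\in\Theta$ and $N$ is unchanged. Apply Theorem~\ref{LB} with $H'=0$ for the third claim, and with $|H'-H|=2cN^{-1/2}$ for the fourth.
\end{proof}

For example, fix $m$, the horizon $n\delta$ and $\lambda\le\nu_+$. Then $N\asymp n^{1/(1+2H)}$ uniformly in $H\in[0,H_+]$. So rough volatility is detected if $\sqrt nH\to\infty$ and cannot be detected if $\sqrt nH\to0$. This boundary lies far below the value $H\asymp1/\log n$ at which $\delta^H$ starts to differ from one.

At $H=0$ we have $\nu=\lambda$. Hence $\widehat\nu^2$ is an asymptotically normal estimator of the intermittency of the multifractal random walk at the rate $\sqrt n$. Theorem~\ref{LB} with $H'=H=0$ shows that this rate is optimal.

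\subsection{Additional Discussion}
The model of \cite{FTW} has an unknown drift in the log-variance. On a fixed horizon such a drift does not affect our results, and neither does a risk premium in the price.

\begin{prop}\label{drift}
Fix $m$, $T=n\delta$, $H\in[0,1/2]$ and $\lambda\in(0,\nu_+]$. Replace (\ref{price}) by
\[
\log S_t=\log S_0+\int_0^t\beta\,\dd\mu'+B(\mu'[0,t]),\qquad \mu'(\dd t)=\exp\Big(\int_0^t\kappa_s\dd s\Big)\mu(\dd t).
\]
Assume that almost surely $\kappa\in L^2[0,T]$ and $\beta$ is bounded, and that $(X,\mu,\kappa,\beta)$ is independent of $B$. Then the conclusions of Theorem~\ref{CLT} hold.
\end{prop}

The independence of $B$ and $X$ excludes leverage, but under the null hypothesis it is no restriction. Indeed, let $H=0$, let $(X,\mu)$ be a functional of a Brownian motion $W$, and let $\log S$ be a continuous local martingale in the same filtration with bracket $\mu[0,\cdot]$. As $\mu$ is singular, the Kunita--Watanabe inequality gives $\langle\log S,W\rangle=0$. Knight's theorem~\cite[Section V.1]{RY} then gives (\ref{price}).

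Forde et al.~\cite{FFGS} found that the correlation disappears in the weak limit $H\downarrow0$. The next result shows that it disappears in total variation, on a range of $H$ which contains the detection boundary.

\begin{thm}\label{lev}
Let $n\delta=1$, and fix $\lambda\in(0,\nu_+)$ and $\rho\in(-1,1)$. Let $W$ be the Brownian motion in the Mandelbrot--van Ness representation of $W^H$, let $W^\perp$ be an independent one, and let
\[
\dd\log S_t=\sigma_t\big(\rho\,\dd W_t+\sqrt{1-\rho^2}\,\dd W_t^\perp\big),\qquad\sigma_t^2=\sigma_0^2\exp(\lambda H^{-1/2}W_t^H).
\]
There is $c_0>0$ with the following property. If $nm\to\infty$ and $0<H\le c_0/\log(nm)$, then the total variation distance between the law of the normalized returns and $\bar P_\vartheta$ tends to zero. In particular, Theorem~\ref{CLT} holds for this model in this range.
\end{thm}

Both results are proved in Appendix~\ref{G}.

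\section{Conclusion}
Within the log-normal family, price data can decide whether volatility is rough or multifractal, and they do so at the parametric rate. One estimator gives confidence intervals of optimal order which remain valid when $H$ is close or equal to zero, for high frequency and long span sampling alike.

We have not optimized the asymptotic variance or the constant $K_0$, and we have not studied finite samples. A uniform theory with leverage for $H\gg1/\log n$, and the treatment of jumps and microstructure noise near $H=0$, are left open.

\appendix
\section{Notation}\label{A}
In Appendices \ref{A}--\ref{F} the unit of time is $\delta$, so that $\lambda=\nu$ and day $j$ is $I_j=[j-1,j)$. Unless otherwise stated, the constants $c,C>0$ depend only on $H_+$, $\nu_+$ and the order $p$ of the moment considered. The numbers $K,M,R$ are powers of two, except that $K$ is real in Appendix~\ref{F}; the values $M=\infty$ and $R=\infty$ are allowed. We write $\|\cdot\|_p$ for the $L^p(P)$-norm and $\Lambda(t):=1+\log^+(1/|t|)$.

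\subsection{Decomposition into Scales}
We use a standard decomposition from the theory of multiplicative chaos~\cite{Kahane,RV}. Fix a smooth, even, positive definite function $\mathsf k$ with support in $[-1,1]$ and $0\le\mathsf k\le\mathsf k(0)=1$. Put
\[
A(H):=-\int_0^1\mathsf k'(x)x^{-2H}\dd x=1+2H\int_0^1(1-\mathsf k(x))x^{-1-2H}\dd x\ge1.
\]
Let $X^{0,1},X^{1,2},X^{2,4},\dots$ be independent stationary centered Gaussian processes, the first being generalized when $H=0$, such that the sum $X^{R,R'}$ of consecutive ones has covariance
\[
\frac{\nu^2}{A(H)}\int_R^{R'}\mathsf k(t/x)x^{2H-1}\dd x.
\]
For $R\ge1$, let $X^{R,\infty}$ be the limit of $X^{R,R'}-X^{R,R'}(0)$ as $R'\to\infty$. Since $\int_0^\infty\mathsf k'(t/x)x^{2H-2}\dd x=-A(H)\ell_H'(t)$ for $t>0$, we may take $X=X^{0,\infty}:=X^{0,1}+X^{1,\infty}$.

The covariance of $X^{0,1}$ lies between $0$ and $\nu^2\log^+(1/|t|)$. The restrictions of the layers below $R$ to two sets at distance at least $R$ are independent. For $1\le R<R'\le\infty$ and $l=1,2,3$, the $l$th derivative of $X^{R,R'}$ has variance at most $C\nu^2R^{2H-2l}$. By Sobolev's inequality, for every interval $I$ of length at most $6R$,
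\begin{equation}\label{smooth}
\Big\|\sup_I|\partial^lX^{R,R'}|\Big\|_p\le C\nu R^{H-l},\qquad l=1,2.
\end{equation}
These suprema have Gaussian tails on the same scale.

\subsection{Multiplicative Chaos}
We need two known results. The first combines Kahane's convexity inequality with the moments and the scaling of a subcritical chaos; see \cite{Kahane} and \cite[Section 2]{RV}. Let $Z$ be a piecewise continuous centered Gaussian process on an interval $I$ with $|I|\le1$, whose covariance is at most $\nu_+^2\log(1/|s-t|)+C$. Then, for $p<0$ and for $1<p<2/\nu_+^2$,
\begin{equation}\label{Kah}
E\Big[\Big(\int_Ie^{Z_t-\Var Z_t/2}\dd t\Big)^p\Big]\le C|I|^{\zeta(p)},\qquad\zeta(p):=p-\frac{\nu_+^2}2p(p-1).
\end{equation}
We fix $q\in(1,2/\nu_+^2)$. Then $q<2$ and $\zeta(q)>1$.

The second is Shamov's approximation theorem~\cite{Sh}. Suppose that jointly Gaussian fields converge in probability against test functions, that their covariance kernels converge in measure to the kernel of the limit, and that the total masses of their normalized exponentials are uniformly integrable. Then these exponentials converge in $L^1$, on every Borel set, to the chaos of the limit.

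Put
\[
\mu_M^1(\dd t):=\exp\big(X_M^{0,1}(t)-\tfrac12\Var X_M^{0,1}\big)\dd t,\qquad\mu_M^R:=\exp(X_M^{1,R})\mu_M^1,
\]
where the variance does not depend on $t$. The bound (\ref{Kah}) applies to $\mu^1_M$ uniformly in $M$. Hence $\mu_M^R$ converges to a measure $\mu_\infty^R$, and (\ref{Kah}) holds also for $\mu^1_\infty$. As $\mu_M^\infty$ is a multiple of $e^{X_M}\dd t$, we may take $\mu=\mu_\infty^\infty$. The level cancels in all our statistics.

Let $y_j^R:=\log\int_{I_j}w\,\dd\mu_M^R$, and let $\pi_j^R$ be the probability measure on $I_j$ proportional to $w\mu_M^R$. We suppress $M$, and we omit the superscript when $R=\infty$. A superscript $R$ on $D_K$ or $F_i$ means that $Y_j$ is replaced by $y_j^R+\epsilon_j$.

\subsection{Filters and Local Coordinates}
Let $\psi:=1_{[0,1)}-2\cdot1_{[1,2)}+1_{[2,3)}$ and $\psi_K:=K^{-1}\psi(\cdot/K)$, and let $a_j$ be the value of $\psi_K$ on $I_j$. Then $D_K(0)=\sum a_jY_j$, $\sum a_j=\sum ja_j=0$ and $\sum|a_j|=4$. Put
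\[
d^R:=\sum_ja_jy_j^R,\qquad b:=\log(\nu^2K^{2H}),\qquad z:=(H,b),\qquad s_K^2:=e^b+v/K.
\]
By Lemma~\ref{exact}, $\varphi_K=E[d^2]$ when $M=\infty$. By (\ref{cov}), $\Var\,X(\psi_K)=e^bV(H)$, where $V(H):=-\iint\psi(s)\psi(t)\ell_H(s-t)\dd s\,\dd t$ is smooth and positive on $[0,H_+]$. The map $\vartheta\mapsto z$ is linear, so $\Theta$ is convex in either system of coordinates.

\section{Approximation of Data}\label{B}
All bounds in this section are uniform in $\vartheta\in\Theta$, $m$, $M\le\infty$ and $1\le R\le\infty$.

\begin{lem}\label{energy}
The energy $\mathcal E_j^R:=\sup_t\int\Lambda(s-t)^4\pi_j^R(\dd s)$ satisfies $\|\mathcal E_j^R\|_p\le C$ for every $p\ge1$.
\end{lem}
\begin{proof}
Since $w(t)e^{\epsilon_j}$ is a $\chi_1^2$ variable and $E[e^{\epsilon_j}]=1$, independence and Jensen's inequality give $E[w(t)^2]\le3$ and $E[w(t)^{-1/4}]\le C$. Apply Jensen's inequality conditionally on $\mu^1_M$, and then (\ref{Kah}). For intervals $I\subset I_j$ we get
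\[
E\big[(w\mu_M^1)(I)^q\big]\le C|I|^{\zeta(q)},\qquad E\big[(w\mu_M^1)(I_j)^{-1/4}\big]\le C.
\]
Let $x_l$ be the largest $\pi_j^R$-mass of a dyadic subinterval $I$ of length $2^{-l}$. Then $x_l\le1$ and
\[
x_l\le\exp(\osc_{I_j}X^{1,R})\,\frac{\max_I(w\mu_M^1)(I)}{(w\mu_M^1)(I_j)},
\]
where $\osc$ denotes the oscillation. The $q$th moment of the maximum is at most $C2^{-l(\zeta(q)-1)}$. H\"older's inequality for three factors and (\ref{smooth}) give $E[x_l^p]\le E[x_l^{1/12}]\le C2^{-cl}$. The claim follows from $\mathcal E_j^R\le C\sum_{l\ge0}(l+1)^4x_l$.
\end{proof}

\begin{lem}\label{avg}
Let $p\ge2$. Suppose that $(T_j^R)_j$ is stationary and $(R+1)$-dependent for each $R<\infty$, and that for all $R'\le R\le\infty$,
\[
\|T_j^R\|_p\le\tau,\qquad\|T_j^R-T_j^{R'}\|_p\le\tau R'^{H-1}.
\]
Then $\|\sum_ja_jT_j^R\|_p\le C\tau K^{H-1/4}$.
\end{lem}
\begin{proof}
Let $R'$ be the smaller of $R$ and the largest power of two not exceeding $\sqrt K$. Replacing $R$ by $R'$ costs at most $C\tau K^{(H-1)/2}$. Since $\sum a_j=0$, we may center $T^{R'}$. Split the sum into residue classes modulo $R'+2$ and apply the Marcinkiewicz--Zygmund inequality to each class. This bounds the sum by $C\tau(R'/K)^{1/2}\le C\tau K^{-1/4}$.
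\end{proof}

\begin{prop}\label{lin}
For every $p\ge2$,
\[
\|d^R-X^{0,R}(\psi_K)\|_p\le Ce^{b/2}K^{-1/4},\qquad\|d^R\|_p\le Ce^{b/2},\qquad\|D_K^R(0)\|_p\le Cs_K.
\]
\end{prop}
\begin{proof}
We first show that $\|y_j^1\|_p\le C\nu$. By Fatou's lemma we may assume $M<\infty$. Realize the Gaussian vector $X_M^{0,1}|_{I_j}$ as the terminal value of a Brownian motion in an auxiliary time $x\in[0,1]$. Its value at time $x$ is the field with parameter $\sqrt x\,\nu$. The mass $(w\mu_M^1)(I_j)$ then becomes a positive martingale started at one. The bracket of its stochastic logarithm grows at the rate
\[
\iint\Cov\big(X_M^{0,1}(s),X_M^{0,1}(t)\big)\,\pi_j^1(\dd s)\pi_j^1(\dd t)\le C\nu^2\mathcal E_j^1,
\]
where $\pi_j^1$ and $\mathcal E^1_j$ are evaluated at time $x$. It\^o's formula, the Burkholder--Davis--Gundy inequality and Lemma~\ref{energy} give the bound.

Put $U_j^R:=y_j^R-X^{0,R}(1_{I_j})$. Then $\|U_j^1\|_p\le C\nu$ and $|U_j^R-U_j^{R'}|\le\osc_{I_j}X^{R',R}$. By (\ref{smooth}), Lemma~\ref{avg} applies with $\tau=C\nu$, which proves the first inequality. The second follows because $\Var\,X^{0,R}(\psi_K)\le e^bV(H)$. For $l\ge2$ the $l$th cumulant of $\epsilon_j$ is $O(m^{1-l})$. Hence $\|\sum a_j\epsilon_j\|_p\le C(v/K)^{1/2}$, which gives the third.
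\end{proof}

\section{Regularity of the Moment Function}\label{C}
Let $M<\infty$. Let $x=(x_\alpha)$ be the vector of the averages of $X$ over the cells of length $1/M$ in finitely many days. On vectors with zero sum, its covariance is given by the double cell averages $G_{\alpha\beta}$ of the kernel
\[
G(t):=-e^b\ell_H(t/K),
\]
which differs from $-\nu^2\ell_H(t)$ by a constant. A dot denotes the derivative in $z$ along a unit vector. Call a function \emph{invariant} if it does not change when the same constant is added to all its arguments. The Hessian of such a function has zero row sums. So, for smooth invariant $f$ with derivatives of polynomial growth, the Gaussian interpolation formula reads
\begin{equation}\label{heat}
(E[f(x)])^{\displaystyle\cdot}=\frac12\sum_{\alpha,\beta}\dot G_{\alpha\beta}E[\partial_\alpha\partial_\beta f(x)].
\end{equation}
The diagonal entries $\dot G_{\alpha\alpha}$ may diverge as $M\to\infty$, but they are all equal. Put $\mu_\alpha:=e^{x_\alpha}\int_\alpha w\,\dd t$. Since $\sum_\alpha\partial_\alpha f=0$, the diagonal term of the chain rule drops out:
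\begin{equation}\label{Euler}
\sum_{\alpha,\beta}\dot G_{\alpha\beta}\partial_\alpha\partial_\beta f=\sum_{\alpha,\beta}\dot G_{\alpha\beta}\,\mu_\alpha\mu_\beta\frac{\partial^2f}{\partial\mu_\alpha\partial\mu_\beta}.
\end{equation}
This is the computation behind Kahane's inequality. Let $f=g(y)$, where $g$ is invariant with partial derivatives $g_j$ and $g_{jk}$. Then the right-hand side of (\ref{heat}) equals
\begin{equation}\label{interp}
\frac12E\Big[\sum_{j,k}e_{jk}g_{jk}(y)-\sum_je_{jj}g_j(y)\Big],\qquad e_{jk}:=\sum_{\alpha,\beta}\dot G_{\alpha\beta}\,\pi_j(\alpha)\pi_k(\beta).
\end{equation}
For $l\le4$, the average of $\Lambda(s-t)^l$ over a pair of cells is at most $C$ times its value at any point of that pair. Therefore a bound $|\dot G|\le\tau\Lambda^l$ on $I_j-I_k$ implies $|e_{jk}|\le C\tau\mathcal E_j$.

\begin{prop}\label{map}
For all sufficiently large $K$, the function $\varphi_K$ is positive and continuously differentiable on $\Theta$, including its boundary. The remainder $\varrho_K:=\log\varphi_K-b-\log V(H)$ satisfies
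\[
|\varrho_K|+|\nabla_z\varrho_K|\le CK^{-1/5}.
\]
Moreover, $\nabla_z\varrho_K$ is Lipschitz, with a constant which may depend on $K$ but not on $m$.
\end{prop}
\begin{proof}
Proposition~\ref{lin} gives $E[d^2]=e^b(V(H)+O(K^{-1/4}))$. It also gives $E[d^2]\to\varphi_K$ as $M\to\infty$, by uniform integrability. We bound two derivatives of $E[d^2]$ uniformly in $M<\infty$.

By (\ref{interp}),
\begin{equation}\label{first}
(E[d^2])^{\displaystyle\cdot}=\sum_{j,k}a_ja_kE[e_{jk}]-E\Big[d\sum_ja_je_{jj}\Big].
\end{equation}
The integral defining $\ell_H$ shows that, for $K\ge2$,
\begin{gather*}
|\dot G(t)|\le Ce^b\Lambda(t/K)^2,\qquad|\partial_t\dot G(t)|\le Ce^b\Lambda(t/K)/|t|\qquad(0<|t|\le3K),\\
|\dot G(t)-\dot G(1)|\le C\nu^2(\log K)\Lambda(t)^2\qquad(0<|t|\le1).
\end{gather*}
If each $\pi_j$ is replaced by Lebesgue measure on $I_j$, the first sum in (\ref{first}) becomes $(e^bV(H))^{\displaystyle\cdot}$. For $|j-k|\ge2$ this replacement changes $e_{jk}$ by at most $Ce^b\log K/|j-k|$. For $|j-k|\le1$ it changes $E[e_{jk}]$ by at most $Ce^b\log^2K$, by Lemma~\ref{energy}. The total error is at most $Ce^bK^{-1}\log^2K$.

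In the second sum we may subtract $\dot G(1)$ from the kernel, because $\sum a_j=0$. Let $T_j^R$ be the resulting $e_{jj}$, computed with $\pi_j^R$. The density $\dd\pi_j^R/\dd\pi_j^{R'}$ lies between $\exp(\pm\osc_{I_j}X^{R',R})$. By (\ref{smooth}) and Lemma~\ref{energy}, Lemma~\ref{avg} applies with $\tau=C\nu^2\log K$. So the second term of (\ref{first}) is at most
\[
Ce^{b/2}\nu^2K^{H-1/4}\log K\le Ce^bK^{-1/4}\log K.
\]
We have shown that $|\nabla_z(E[d^2]-e^bV(H))|\le Ce^bK^{-1/5}$.

Now fix $K$. The right-hand side of (\ref{first}) is the expectation of an invariant function. This function is a sum of quadratic forms in $(\mu_\alpha)$, each multiplied by a function of the daily masses. Differentiate once more, using (\ref{heat}) and (\ref{Euler}). The result is a sum of terms whose number depends only on $K$. Each term is the expectation of a factor bounded by $C_K(1+|d|)$ times an integral against at most four of the $\pi_j$. The integrand is either one second $z$-derivative of $G$, bounded by $C_Ke^b\Lambda^3$, or a product of two first derivatives, each bounded by $C_Ke^b\Lambda^2$. Every kernel joins two different integration variables. Since $e^b\le2K^2$, the Cauchy--Schwarz inequality and Lemma~\ref{energy} give $|\nabla_z^2E[d^2]|\le C_Ke^b$.

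By the Arzel\`a--Ascoli theorem, the gradients converge locally uniformly on $\Theta$ as $M\to\infty$, and the bounds pass to $\varphi_K$. Since $\varphi_K\asymp e^b$ for large $K$, the claims follow.
\end{proof}

Doubling $K$ adds $H\log4$ to $b$. Hence
\begin{equation}\label{logPhi}
\log\Phi_K=\big(b+\log V(H),\ \ b+\log V(H)+H\log4\big)^{\mathrm T}+(\varrho_K,\varrho_{2K})^{\mathrm T}.
\end{equation}
The first map on the right has a Lipschitz inverse. The second has Lipschitz constant $O(K^{-1/5})$ on the convex set $\Theta$. We take $K_0$ so large that, for $K\ge K_0$, we have $|\varrho_K|\le1/10$ and
\begin{equation}\label{inj}
|\log\Phi_K(z)-\log\Phi_K(z')|\ge c|z-z'|\quad\text{on }\Theta.
\end{equation}

\section{Limit Theorems of Quadratic Forms}\label{D}
In this section $M=\infty$ and $\gamma:=3/2-2H_+>0$. For a scalar sequence $f=(f_i)$ we write $[f]_L:=L^{-1/2}(\Var\sum_{i=0}^{L-1}f_i)^{1/2}$. This is a seminorm. If $f$ is stationary and $r$-dependent with $r\ge1$, then $[f]_L\le C\sqrt r\,\|f_0\|_2$.

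\begin{lem}\label{dep}
Let $f_i^R$ be either coordinate of $F_i^R/s_K^2$. For all $L\ge1$ and all powers of two $r$, we have $[f-f^{rK}]_L\le Cr^{-\gamma}$.
\end{lem}
\begin{proof}
Write $f_i^R=(\Delta_i^R)^2-\mathrm{const}$, where $\Delta_i^R$ is $D^R_K(iK)/s_K$ or $D^R_{2K}(iK)/s_K$. Let $a_{ij}$ be the weights of this filter. They are supported in a window of length at most $6K$, and they are symmetric about its center $t_i$. Put
\[
\theta_i^R:=\sum_ja_{ij}\int(t-t_i)\,\pi_j^R(\dd t).
\]
The filter annihilates linear sequences, so $|\theta_i^R|\le2$.

Let $R=rK<R'\le\infty$ and $Z=X^{R,R'}$. Up to a constant independent of $j$, we have $y_j^{R'}-y_j^R=\log\int e^Z\dd\pi_j^R$. By Hoeffding's lemma, this differs from $\int Z\,\dd\pi_j^R$ by at most $(\osc_{I_j}Z)^2/8$. Expand $Z$ to first order at $t_i$, and use (\ref{smooth}) and $s_K\ge\nu K^H$. We obtain
\begin{equation}\label{expand}
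\Delta_i^{R'}-\Delta_i^R=s_K^{-1}Z'(t_i)\,\theta_i^R+O_{L^p}(r^{2H-2}),\qquad\|s_K^{-1}Z'(t_i)\|_p\le Cr^{H-1}.
\end{equation}
The total variation distance between $\pi_j^{R'}$ and $\pi_j^R$ is at most $\osc_{I_j}Z$. With Proposition~\ref{lin}, it follows that $h_i^R:=2\Delta_i^R\theta_i^R$ satisfies
\begin{equation}\label{hR}
\|h_i^R\|_2\le C,\qquad\|h_i^{R'}-h_i^R\|_2\le Cr^{H-1}.
\end{equation}

Reflection of time about $t_i$ preserves the law of $(\mu_\infty^R,w,\epsilon)$. It leaves $\Delta_i^R$ unchanged and reverses the sign of $\theta_i^R$. Hence $E[h_i^R]=0$. We claim that
\begin{equation}\label{hcov}
|E[h_0^Rh_l^R]|\le C(1+l)^{2H-2},\qquad l\ge0.
\end{equation}
It suffices to treat $l\ge8$. Choose a power of two $R_1\in(lK/8,lK/4]$. The two windows are at distance at least $R_1$, so the covariance vanishes if $R\le R_1$. Otherwise $h_0^R$ and $h_l^R$ are independent given $X^{R_1,R}$, and
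\[
E[h_i^R\mid X^{R_1,R}]=E[h_i^R-h_i^{R_1}\mid X^{R_1,R}].
\]
The covariance is thus at most $\|h_0^R-h_0^{R_1}\|_2^2$, and (\ref{hcov}) follows from (\ref{hR}).

Now take $R'=2R$. By (\ref{expand}),
\[
f_i^{2R}-f_i^R=s_K^{-1}Z'(t_i)h_i^R+O_{L^2}(r^{2H-2}).
\]
The remainder is stationary and $Cr$-dependent, so its seminorm is at most $Cr^{2H-3/2}$. The process $Z$ is centered, is independent of $h^R$, and has range $2R$. So the squared seminorm of the main term is at most
\[
Cr^{2H-2}\sum_{l\le2r}(1+l)^{2H-2}\le Cr^{4H_+-3}.
\]
Therefore $[f^{2R}-f^R]_L\le Cr^{-\gamma}$. By (\ref{expand}), $f_i^R\to f_i$ in $L^2$ as $R\to\infty$. Summing over dyadic scales completes the proof.
\end{proof}

\begin{prop}\label{Q}
If $K_0$ is sufficiently large, the following hold for $K\ge K_0$. We have $\|Q_K-\Phi_K\|_2\le Cs_K^2n_K^{-1/2}$. The matrix
\[
\Sigma:=\lim_{L\to\infty}L^{-1}\Var\Big(\sum_{i<L}F_i/s_K^2\Big)
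\]
exists and has its eigenvalues in $[c,C]$. Along every sequence of $(\vartheta,m,K)$ with $n_K\to\infty$,
\[
\Sigma^{-1/2}\sqrt{n_K}\,s_K^{-2}(Q_K-\Phi_K)\to\mathcal N(0,I_2)\ \text{in law},\qquad s_K^{-4}\widehat\Sigma_K-\Sigma\to0\ \text{in probability}.
\]
\end{prop}
\begin{proof}
Fix a unit vector $e=(e_1,e_2)$ and put $f_i^R=e^{\mathrm T}F_i^R/s_K^2$. The sequence $f^{rK}$ is stationary and $(r+6)$-dependent, and its moments are bounded by Proposition~\ref{lin}. Lemma~\ref{dep} with $r=1$ gives $[f]_L\le C$, which is the first claim. The same lemma shows that $\Sigma$ exists and lies within $Cr^{-\gamma}$ of the long-run covariance $\Sigma^r$ of $F^{rK}/s_K^2$.

For the lower bound on $\Sigma$, define $\tilde f^R$ like $f^R$, with $X^{0,R}(1_{I_j})$ in place of $y_j^R$. The proof of Lemma~\ref{dep} applies to $\tilde f$ with $\theta_i^R=0$. Proposition~\ref{lin} gives $\|f_i^R-\tilde f_i^R\|_2\le CK^{-1/4}$. Hence
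\begin{equation}\label{cmp}
[f-\tilde f]_L\le C\big(r^{-\gamma}+\sqrt r\,K^{-1/4}\big).
\end{equation}
By the spectral formula in (\ref{cov}), a zero-sum combination of the averages of $X$ over blocks of length $K$ has variance at least $ce^b$ times the sum of its squared coefficients. So, modulo constants, the block means of $X(1_{I_j})+\epsilon_j$ have the law of $\xi_i+\xi_i'$. Here the $\xi_i$ are i.i.d.\ and centered, with variance at least $cs_K^2$, and $\xi'$ is independent of $\xi$.

Given $\xi'$, the sum $s_K^2\sum_{i<L}\tilde f_i$ is a quadratic polynomial in $\xi$. Away from the two ends, the coefficient of $\xi_i\xi_{i+5}$ is $e_2/2$ and that of $\xi_i\xi_{i+2}$ is $2e_1-4e_2$. Each such monomial is uncorrelated with every other monomial of degree at most two. Thus $\liminf_L[\tilde f]_L\ge c$. Choosing first $r$ and then $K_0$ in (\ref{cmp}) gives $e^{\mathrm T}\Sigma e\ge c$.

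For the limit theorems, pass to a subsequence along which $\Sigma$ and all $\Sigma^r$ converge. For fixed $r$, the central limit theorem for finitely dependent arrays with bounded fourth moments applies to $f^{rK}$. Lemma~\ref{dep} lets us send $r\to\infty$, which proves the convergence in law.

For large $L$, the centered batch means of $f^{rK}$, multiplied by $\sqrt L$, are $1$-dependent and have bounded fourth moments. So the batch estimator built from $f^{rK}$ is consistent for $e^{\mathrm T}\Sigma^re$. The square root of the batch estimator is a seminorm of the data. On $f-f^{rK}$, this seminorm has $L^2$-norm at most $[f-f^{rK}]_L\le Cr^{-\gamma}$. Letting $r\to\infty$ proves the last claim.
\end{proof}

\section{Proof of Theorem~\ref{CLT}}\label{E}
\paragraph{Step 1: the selected scale.}
For $K\ge K_0$ put $q_K:=K\varphi_K(\vartheta)/v$. Since $|\varrho_K|\le1/10$,
\[
q_K\asymp m\nu^2K^{1+2H},\qquad q_{2K}\ge\tfrac32q_K,\qquad s_K^2\asymp(1+q_K)v/K.
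\]
Let $K^*$ be the first scale with $q_K\ge u$. Then $q_{K^*}\ge1$, and either $K^*=K_0$ or $q_{K^*/2}<2$. Hence $K^*\asymp n/N$.

By Proposition~\ref{Q} and Chebyshev's inequality, we have
\[
(K/v)|Q_K-\Phi_K|\le(1+q_K)N^{-1/4}\quad\text{for all scales }K\le K^*,
\]
except with probability at most $C\sqrt N\sum_{K\le K^*}K/n\le CN^{-1/2}$. At most five of the $q_K$ lie in $[1/2,3]$. So the probability that $|q_K-u|\le(1+q_K)N^{-1/4}$ for some $K$ is $O(N^{-1/4})$. Outside these two events, $\widehat K=K^*$.

It therefore suffices to prove the theorem with $K=K^*$. We argue conditionally on $u$, which makes $K$ deterministic, and conclude by dominated convergence.

\paragraph{Step 2: linearization.}
Now $n_K\asymp N$, and both coordinates of $\Phi_K(\vartheta)$ are of order $s_K^2$. Proposition~\ref{Q} gives $\log Q_K-\log\Phi_K(\vartheta)=O_P(N^{-1/2})$. The true value competes in the minimization defining $\widetilde\vartheta$, so (\ref{inj}) yields $\widetilde z-z=O_P(N^{-1/2})$.

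Let $\mathcal J(z'):=s_K^{-2}\nabla_z\Phi_K(z')$, where $s_K$ is evaluated at the true value. By (\ref{logPhi}) and (\ref{inj}), $\mathcal J:=\mathcal J(z)$ and its inverse are bounded. Moreover,
\[
\sup_{|z'-z|\le N^{-1/4}}|\mathcal J(z')-\mathcal J|\to0.
\]
Along subsequences with constant $K$, this follows from the Lipschitz property in Proposition~\ref{map}. Along subsequences with $K\to\infty$, it follows from (\ref{logPhi}) and $\nabla_z\varrho_K\to0$.

The Newton step (\ref{est}) commutes with the linear change of coordinates $\vartheta\mapsto z$. Taylor's formula on the convex set $\Theta$ therefore gives
\[
\widehat z-z=\mathcal J^{-1}s_K^{-2}\big(Q_K-\Phi_K(\vartheta)\big)+o_P(N^{-1/2}).
\]
In the coordinates $z$, we have $n_K\widehat\Gamma=\mathcal J^{-1}\Sigma(\mathcal J^{-1})^{\mathrm T}+o_P(1)$ by Proposition~\ref{Q}, and the eigenvalues of the leading matrix lie in $[c,C]$.

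Express the linear form $e_n$ in the coordinates $z$ and normalize it to unit length. This does not change the studentized statistic, and Proposition~\ref{Q} gives its convergence to $\mathcal N(0,1)$. The first coordinates of $z$ and $\vartheta$ agree, which gives the claim on $\widehat\Gamma_{11}$. If $n/N$ is bounded, then so are $K$ and the change of coordinates, which gives the claim on $\widehat\Gamma_{22}$.\qed

\section{Proof of Theorem~\ref{LB}}\label{F}
Replacing $(n,K,\nu)$ by $(nm,Km,\nu m^{-H})$ leaves $b$ and $n/K$ unchanged. We may thus assume that $m=1$, that $1\le K\le n$, and that $Ke^b\le C$ on the segment from $\vartheta$ to $\vartheta'$. In this section constants may depend on $C_0$.

The signs of the returns are fair coins independent of $Y$. So it suffices to compare the expectations of $\Psi(Y)$ for invariant Borel functions $\Psi$ with $|\Psi|\le1$. The function $g(y):=E[\Psi(y+\epsilon)]$ is invariant and smooth, with bounded derivatives. We shall show that on the segment, uniformly in $M<\infty$,
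\begin{equation}\label{goal}
|(E[g(y)])^{\displaystyle\cdot}|\le C\sqrt{n/K}.
\end{equation}
Integrating along the segment and letting $M\to\infty$ then proves the first claim.

The spectral density of $X$ is $\mathsf f(\omega)=c_HKe^b|K\omega|^{-1-2H}$. Its derivative is $\dot{\mathsf f}(\omega)=\mathsf f(\omega)h(K\omega)$, where $h(x)=h_0+h_1\log|x|$ with bounded coefficients. Fix a smooth even function $\chi$ with $1_{[-1,1]}\le\chi\le1_{[-2,2]}$. On vectors with zero sum, split $\dot G=\dot G^{\mathrm{hi}}+\dot G^{\mathrm{lo}}$ according to
\[
\dot{\mathsf f}=\dot{\mathsf f}\,(1-\chi(K\cdot))+\dot{\mathsf f}\,\chi(K\cdot).
\]
We bound the two contributions to (\ref{heat}) separately. For the first we integrate by parts in $\epsilon$, and for the second in $X$.

\paragraph{High frequencies.}
The function $|x|^{-1-2H}h(x)(1-\chi(x))$ vanishes on $[-1,1]$. Elsewhere it is bounded by $C(1+\log|x|)/|x|$, and its derivative by $C(1+\log|x|)/x^2$. Split its Fourier integral at $|x|=K/|t|$ and integrate by parts on the outer part. This shows that $\dot G^{\mathrm{hi}}$ is given by a stationary kernel with
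\begin{equation}\label{hi}
|\dot G^{\mathrm{hi}}(t)|\le Ce^b\frac{\Lambda(t/K)^2}{1+|t|/K}.
\end{equation}
Its contribution is therefore (\ref{interp}), with $e_{jk}$ computed from $\dot G^{\mathrm{hi}}$.

Let $\mathsf p$ be the density of $\epsilon_j$, and put $\mathsf s_j=-(\mathsf p'/\mathsf p)(\epsilon_j)$ and $\mathsf s_j'=(\mathsf p''/\mathsf p)(\epsilon_j)$. These are centered polynomials in the $\chi_1^2$ variable $e^{\epsilon_j}$. Differentiating $g(y)=\int\Psi(x)\prod_j\mathsf p(x_j-y_j)\dd x$, we see that (\ref{interp}) equals
\[
\frac12E\Big[\Psi(y+\epsilon)\Big(\sum_{j\ne k}e_{jk}\mathsf s_j\mathsf s_k+\sum_je_{jj}(\mathsf s_j'-\mathsf s_j)\Big)\Big].
\]
Given $X$, the summands belonging to different sets $\{j,k\}$ are orthogonal. So the square of this expression is at most $C\sum_{j,k}E[e_{jk}^2]$. Use (\ref{hi}) directly for $|j-k|\ge2$, and together with Lemma~\ref{energy} for $|j-k|\le1$. This gives
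\[
\sum_{j,k}E[e_{jk}^2]\le Cne^{2b}\big(K+(1+\log K)^4\big)\le Cn/K.
\]

\paragraph{Low frequencies.}
Consider the step functions on the cells of $[0,n]$ with zero integral. Let $(\phi_l)$ be a basis of this space which is orthonormal for the covariance (\ref{cov}). The variables $\xi_l=X(\phi_l)$ are i.i.d.\ standard normal, and $g(y)$ is a function of them. Put
\[
A_{ll'}:=\int\widehat\phi_l\,\overline{\widehat\phi_{l'}}\,\mathsf f\,(h\chi)(K\omega)\,\dd\omega.
\]
By Gaussian integration by parts, the contribution of $\dot G^{\mathrm{lo}}$ is $\frac12E[g(y)\sum_{l,l'}A_{ll'}(\xi_l\xi_{l'}-1_{l=l'})]$. By Bessel's inequality in $L^2(\mathsf f\,\dd\omega)$, its square is at most
\[
\sum_{l,l'}A_{ll'}^2\le\int\Xi(\omega)\,(h\chi)(K\omega)^2\,\dd\omega,\qquad\Xi:=\mathsf f\sum_l|\widehat\phi_l|^2.
\]
Here $\sum_l|\widehat\phi_l(\omega)|^2$ is the supremum of $|\widehat\phi(\omega)|^2$ over the complex linear combinations $\phi$ of the $\phi_l$ with $\int|\widehat\phi|^2\mathsf f=1$.

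Such a $\phi$ satisfies $\phi=\phi\,\chi(\cdot/n)$, so $2\pi\widehat\phi=\widehat\phi*n\widehat\chi(n\cdot)$. We also have
\[
1/\mathsf f(x)\le(1+n|\omega-x|)^3/\mathsf f(|\omega|+1/n).
\]
As $\widehat\chi$ is a Schwartz function, the Cauchy--Schwarz inequality gives
\[
|\widehat\phi(\omega)|^2+n^{-2}|\widehat\phi\,'(\omega)|^2\le Cn/\mathsf f(|\omega|+1/n).
\]
For $|\omega|\ge1/n$ this yields $\Xi(\omega)\le Cn$. For $|\omega|<1/n$ we use $\widehat\phi(0)=0$ and the bound on the derivative, and obtain $\Xi(\omega)\le Cn|n\omega|^{1-2H}\le Cn|n\omega|^{-1/2}$. Since $n\ge K$,
\[
\sum_{l,l'}A_{ll'}^2\le C\frac nK\int_0^2(1+x^{-1/2})(1+|\log x|)^2\dd x\le Cn/K.
\]
This completes the proof of (\ref{goal}).

\paragraph{The level.}
Couple the two models so that the normalized returns agree with the largest possible probability. Multiply both measures by $e^{L\xi}$, where $\xi$ is an independent standard normal variable. Given the coupling, the two laws of $Y_1$ are normal with variance $L^2$, and their distance tends to zero as $L\to\infty$. The last claim follows by taking $L$ large and doubling $C$.\qed

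\section{Proofs of Proposition~\ref{drift} and Theorem~\ref{lev}}\label{G}
We return to the original unit of time. Constants may depend on the parameters fixed in each statement.

\begin{proof}[Proof of Proposition~\ref{drift}]
Condition on $(X,\mu,\kappa,\beta)$. The standardized return over a sampling interval $I$ is $\mathcal N(\alpha_I,1)$, where $\alpha_I^2\le\|\beta\|_\infty^2\mu'(I)$. The $\chi^2$-divergence of its absolute value from $|\mathcal N(0,1)|$ is $\cosh(\alpha_I^2)-1$. As $\mu'$ has no atoms, $\sum_I\alpha_I^4\to0$. The estimator depends only on the absolute returns, so we may assume $\beta=0$.

Let $g(t)=\int_0^t\kappa$. Using the same $\xi_{ji}$ as in Lemma~\ref{exact}, the new observations are $Y_j+g(t_j)$, where $t_j$ is some point of day $j$. Let $p_i$ be the resulting change in $D_K(iK)$, and put $h=K\delta$. Replacing $g(t_j)$ by the average of $g$ over day $j$ and integrating by parts gives
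\[
p_i=h\int\tilde\psi(x)\kappa_{h(i+x)}\dd x+O\Big(K^{-1}\int_{ih}^{(i+3)h}|\kappa|\Big),\qquad\tilde\psi(x):=-\int_0^x\psi.
\]
The squares of the error terms sum to $O(\delta/K)$. The squares of the main terms sum to at most $Ch\|\kappa\|_{L^2}^2$. Since $\int\tilde\psi=0$, this sum is $o(h)$ as $h\to0$ when $\kappa$ is continuous, and by density for every $\kappa\in L^2$.

For $K\le2K^*$ we have $K\le C\delta^{-2H/(1+2H)}\le C\delta^{-1/2}$ and $s_K^2\ge c/K$. Hence, uniformly in these $K$,
\[
\sum_ip_i^2/s_K^2\le o(K^2\delta)+O(\delta)=o(1).
\]
The same holds for $D_{2K}(iK)$. By Step 1 of Appendix~\ref{E}, the averages over $i$ of $D_K(iK)^2/s_K^2$ and $D_{2K}(iK)^2/s_K^2$ are $O_P(1)$ uniformly in $K\le K^*$. By the Cauchy--Schwarz inequality, the absolute changes in $F_i/s_K^2$ therefore sum to $o_P(\sqrt{n_K})$. So $Q_K/s_K^2$ changes by $o_P(n_K^{-1/2})$ and $\widehat\Sigma_K/s_K^4$ by $o_P(1)$, and Appendix~\ref{E} applies.
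\end{proof}

\begin{proof}[Proof of Theorem~\ref{lev}]
Let $(\mathcal F_t)$ be the filtration of $W$. Multiplying $\sigma$ by an $\mathcal F_0$-measurable factor does not change the normalized returns. So we may take $\sigma_t^2=\exp(X_t-\lambda^2/(4H))$, where
\[
X_t=\lambda A_H\int_{-\infty}^t\big((t-s)^{H-1/2}-(-s)^{H-1/2}1_{s<-1}\big)\dd W_s
\]
and
\[
A_H^{-2}=\frac12+H\int_0^\infty\big((1+s)^{H-1/2}-s^{H-1/2}\big)^2\dd s=1+O(H).
\]
On $[0,1]$ we then have $\Var X_t=\lambda^2/(2H)+O(1)$ and $\Cov(X_s,X_t)=-\lambda^2\ell_H(s-t)+O(1)$. Hence $E[\sigma_t^2]\asymp1$, the bound (\ref{Kah}) applies to $\mu(\dd t)=\sigma_t^2\dd t$, and
\[
E[\sigma_t]\le C\varepsilon,\qquad\varepsilon:=e^{-\lambda^2/(16H)}.
\]
The set $\mathcal O:=\{t\in[0,1]:\sigma_t>1\}$ is therefore small but carries most of $\mu$:
\[
E[\mathrm{Leb}(\mathcal O)]+E[\mu([0,1]\setminus\mathcal O)]\le C\varepsilon.
\]

Let $W'$ be the Brownian motion obtained from $W$ by replacing $\dd W$ on $\mathcal O$ with the increments of a new independent Brownian motion. Let $X'$ and $\mu'$ be built from $W'$ as $X$ and $\mu$ are from $W$. The martingale $\int\sigma1_{\mathcal O}\,\dd W$ is orthogonal to $W'$. By Knight's theorem it equals $B'(\mu(\mathcal O\cap[0,\cdot]))$, where $B'$ is a Brownian motion independent of $\mathcal F_0$ and $W'$, and hence of $\mu'$. We claim that
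\begin{equation}\label{mumu}
\sup_{t\le1}E\big|\mu[0,t]-\mu'[0,t]\big|\le C\varepsilon^c.
\end{equation}

For $h\in(0,1)$ put $\mu^h(\dd t):=E[\sigma_t^2\mid\mathcal F_{t-h}]\dd t$. Its density is $E[\sigma_t^2]\exp(X_t^h-\frac12\Var X_t^h)$, where $X_t^h:=E[X_t\mid\mathcal F_{t-h}]$. For small $H$ we have $\Var X_t^h\le\nu_+^2\log(1/h)+C$. So on every interval of length at most $h$, the masses under $\mu$ and under $\mu^h$ have $q$th moments at most $Ch^{\zeta(q)}$. Divide $[0,t]$ into consecutive intervals of length $h$. The values of $\mu-\mu^h$ on the even intervals are martingale differences, and so are those on the odd ones. Burkholder's inequality with $q<2$ gives
\[
E\big|\mu[0,t]-\mu^h[0,t]\big|^q\le Ch^{\zeta(q)-1},
\]
and the same holds for $\mu'$.

By It\^o's isometry, $\|X_t^h-X_t'^h\|_2^2\le C\varepsilon/h$. The densities of $\mu^h$ and $\mu'^h$ have $L^2$-norm at most $C/h$. Using $|e^x-e^{x'}|\le|x-x'|(e^x+e^{x'})$, we get
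\[
E\big|\mu^h[0,t]-\mu'^h[0,t]\big|\le C\varepsilon^{1/2}h^{-3/2}.
\]
The choice $h=\varepsilon^{1/6}$ proves (\ref{mumu}).

Let $n'=nm$. The integral of $\sigma\,\dd W$ over $[0,t]\setminus\mathcal O$ has $L^2$-norm at most $C\varepsilon^{1/2}$, and $B'$ is locally $\frac13$-H\"older continuous. With (\ref{mumu}) and a union bound, the maximum over the $n'$ sampling times $t$ of
\[
\Big|\int_0^t\sigma\,\dd W-B'(\mu'[0,t])\Big|+\big|\mu[0,t]-\mu'[0,t]\big|
\]
is $O_P(n'\varepsilon^{c})$ for some $c>0$. By (\ref{Kah}) with $p=-1$, the maximum of $1/\mu(I)$ over the sampling intervals $I$ is $O_P(n'^C)$.

Condition on everything except $W^\perp$. The returns are then independent with laws $\mathcal N(\rho\int_I\sigma\,\dd W,(1-\rho^2)\mu(I))$. Replace $\int_I\sigma\,\dd W$ by the increment of $B'(\mu'[0,\cdot])$ over $I$, and $\mu(I)$ by $\mu'(I)$. Since
\[
d_{\mathrm{TV}}\big(\mathcal N(x,y),\mathcal N(x',y')\big)\le C\big(|x-x'|/\sqrt y+|y-y'|/y\big),
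\]
the conditional law changes by $O_P(n'^C\varepsilon^c)$ in total variation. This tends to zero for small $c_0$, because $\varepsilon\le n'^{-\lambda^2/(16c_0)}$. By bounded convergence, the distance between the unconditional laws also tends to zero.

Finally, $B'$ is independent of $\mu'$. Given $\mu'$, the modified returns are therefore independent with laws $\mathcal N(0,\mu'(I))$, which is the model (\ref{price}).
\end{proof}

\end{document}
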